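\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Dahlberg's theorem for the fractional Laplacian:\\ a short proof by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Colombo, Fern\'andez-Real and Ros-Oton proved that the $s$-harmonic measure of $\Omega$ satisfies an $L^2$ reverse-H\"older inequality with respect to an exterior weight comparable to $\dist(\cdot,\partial\Omega)^{-s}$ near the boundary. We give a short, self-contained proof. Its main step compares one solution in a Lipschitz epigraph with its vertical translate. It needs no Pohozaev identity, boundary Harnack principle, approximation of the domain, or Gehring lemma. The argument gives every exponent $p<1+1/s$, whatever the Lipschitz constant, and applies to all even translation-invariant kernels comparable to that of $(-\Delta)^s$. We deduce weighted $L^q$-solvability of the Dirichlet problem for $q>1+s$, and show that the reverse-H\"older constant can blow up as $s\to1^-$.
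\end{abstract}

\section{Introduction}

A Lipschitz boundary does not become flatter under magnification, so its harmonic measure cannot be studied by perturbation from the half-space. Dahlberg \cite{Dah77} proved that the Poisson kernel of a Lipschitz domain nevertheless satisfies an $L^2$ reverse-H\"older inequality on surface balls. This estimate leads to the solvability of the Dirichlet problem with $L^2$ data \cite{Dah79}, and Jerison and Kenig \cite{JK80} later derived it from an identity of Rellich type.

For the fractional Laplacian, data are prescribed on the whole complement of the domain. The $s$-harmonic measure $\omega^x$ of a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, is the probability measure on $\Omega^c$ such that $u(x)=\int g\,d\omega^x$ solves
\begin{equation}\label{eq:dirichlet}
(-\Delta)^su=0\quad\text{in }\Omega,\qquad u=g\quad\text{in }\Omega^c,
\end{equation}
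for every bounded continuous $g$. It has a density $P^x$, the Poisson kernel \cite{IW62,Bog97}. With $\delta:=\dist(\cdot,\partial\Omega)$, the role of surface measure is played by the case $\beta=s$ of the weights
\begin{equation}\label{eq:sigma}
d\sigma_\beta:=(1-\beta)\frac{\delta^{-\beta}}{1+\delta^{n+2s-\beta}}\,\mathbf 1_{\Omega^c}\,dy,\qquad \beta\in(2s-1,s].
\end{equation}
Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR26} recently established Dahlberg's theorem in this setting. The aim of this paper is to prove their theorem by elementary means.

\subsection{Main results and relation to previous work}

\begin{thm}[Dahlberg's theorem for the fractional Laplacian]\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $x_0\in\Omega$, and $2\le p<1+1/s$. Every ball $B$ with center on $\partial\Omega$ satisfies
\begin{equation}\label{eq:RH}
\left(\fint_B\Big(\frac{d\omega^{x_0}}{d\sigma_s}\Big)^p d\sigma_s\right)^{1/p}\le C\,\frac{\omega^{x_0}(B)}{\sigma_s(B)},
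\end{equation}
with $C$ depending only on $n,s,p$, the Lipschitz character of $\Omega$, and $\delta(x_0)$.
\end{thm}

The case $p=2$ is \cite[Theorem 1.1]{CFR26}. In \cite[Theorems 3.5 and 6.1]{CFR26} it is extended to the weights \eqref{eq:sigma}, to stable operators with angular density bounded above and below, and to exponents below an unspecified $p_0>2$ that depends on the domain. Theorem \ref{thm:general} below contains these extensions. It gives $p_0=1+1/(2s-\beta)$ and does not require the kernel to be homogeneous.

The same estimates solve the Dirichlet problem. As in \cite{CFR26}, for $y\in\Omega^c$ put
\[
\Gamma(y):=\{x\in\Omega:|x-y|\le2\delta(x)\},\qquad u^*(y):=\sup_{\Gamma(y)}|u|\qquad(\sup\nolimits_\varnothing:=0).
\]

\begin{thm}[$L^q$-solvability]\label{thm:dirichlet}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $1+s<q<\infty$, and $g\in L^q(\Omega^c,\sigma_s)$. Then $u(x):=\int g\,d\omega^x$, extended by $g$ outside $\Omega$, is the only distributional solution of \eqref{eq:dirichlet} with $u^*\in L^q(\Omega^c,\sigma_s)$. Moreover,
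\[
\|u^*\|_{L^q(\Omega^c,\sigma_s)}\le C\|g\|_{L^q(\Omega^c,\sigma_s)},
\]
with $C$ depending only on $n,s,q$, and the Lipschitz character of $\Omega$.
\end{thm}

The case $q=2$ is \cite[Theorem 1.2]{CFR26}. We do not revisit the two-sided estimates on level sets or the Sobolev corollaries of that paper.

\begin{rmk}[Dependence on $s$]\label{rmk:s}
Our constants depend on $s$, as do those in the statements of \cite[Theorems 1.1 and 1.2]{CFR26}. It is asserted in \cite[Remark 1.4]{CFR26} that they stay bounded as $s\to1^-$. For \eqref{eq:RH} this fails in general: in a narrow planar sector the best constant for $p=2$ is at least $c(1-s)^{-1/2}$; see Proposition \ref{prop:sector}. We make no claim about uniformity in Theorem \ref{thm:dirichlet}.
\end{rmk}

\subsection{Ideas of the proof}

The proof in \cite{CFR26} starts from a Pohozaev identity for the Green function of a smooth domain. The identity is localized with star-shaped subdomains and the boundary Harnack principle, and carried to Lipschitz domains by approximation. Comparison lemmas then transfer it to the Poisson kernel, and a weighted Gehring lemma raises the exponent. We replace this by three steps.

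First, let $w$ solve $(-\Delta)^sw=f$ in a Lipschitz epigraph and vanish outside it, where $f$ is a fixed bump function. The translate $w_t=w(\cdot-te_n)$ is an admissible test function and has the same energy $\EE$ as $w$. Hence
\begin{equation}\label{eq:idea}
\EE(w-w_t,w-w_t)=2\int f\,(w-w_t)=O(t).
\end{equation}
Since $w_t$ vanishes on the boundary strip of height $t$, the integral of $w^2$ over that strip is $O(t^{1+2s})$.

Second, at unit scale and away from its pole, the Green function $G$ satisfies $G\le CT\min\{1,w\}$ by the maximum principle, where $T=\int G(z)(1+|z|)^{-n-2s}dz$.

Third, the Poisson kernel is the convolution of $G$ with $c_{n,s}|z|^{-n-2s}$. H\"older's inequality and the first two steps bound its weighted $L^p$ norm in the unit ball by $CT$. The same formula bounds it from below, pointwise, by $cT$. Thus one number controls both sides of \eqref{eq:RH}, and no lower bound for $G$ is ever needed.

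The first two steps adapt known ideas. Identity \eqref{eq:idea} is an instance of Nirenberg's method of translations, in the form Savar\'e \cite{Sav98} gave it for Lipschitz domains. Borthagaray and Nochetto \cite{BN23} used that method to prove Besov regularity of order $s+1/2$ for the fractional Dirichlet problem, and Lemma \ref{lem:translation} is a simple version of their estimate. In \cite{CFR26} Sobolev regularity is deduced from Dahlberg's theorem; we argue in the opposite direction. The second step is the upper half of the boundary Harnack principle in the form of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08}. We prove it by the touching argument of Caffarelli and Silvestre \cite[Theorem 5.1]{CS11} and a cutoff barrier, in the spirit of \cite{RS19}. Finally, Ma and Yang \cite{MY26} combined the square estimate of \cite{CFR26} with a pointwise bound to obtain explicit exponents for $u/\delta^s$ inside $\Omega$. Our exponents above $2$ arise in the same way.

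\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and recalls Green's formula, the only input from potential theory. Section \ref{sec:dahlberg} contains the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:dirichlet} is proved in Section \ref{sec:dirichlet}, and the appendix gives the example announced in Remark \ref{rmk:s}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{The operators.} Let $K$ be an even measurable function with
\begin{equation}\label{eq:K}
\lambda|y|^{-n-2s}\le K(y)\le\Lambda|y|^{-n-2s},\qquad 0<\lambda\le\Lambda,
\end{equation}
and set
\begin{align*}
\LL u(x)&:=\frac12\int\big(2u(x)-u(x+y)-u(x-y)\big)K(y)\,dy,\\
\EE(u,v)&:=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)K(x-y)\,dx\,dy.
\end{align*}
The choice $K=c_{n,s}|y|^{-n-2s}$ gives $\LL=(-\Delta)^s$. We have $\EE(u,v)=\int v\,\LL u$ if $u$ is a constant plus a function in $C_c^\infty$ and $v\in H^s(\R^n)$. If $(1+|x|)^{-n-2s}u$ is integrable, then $\LL u$ denotes the distribution $\varphi\mapsto\int u\,\LL\varphi$. Condition \eqref{eq:K} is preserved by rotations and by the rescaling $K_r(y):=r^{n+2s}K(ry)$.

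\paragraph{Lipschitz domains.} An $L$-Lipschitz epigraph is a set $H=\{x_n>\phi(x')\}$, where $\phi:\R^{n-1}\to\R$ is $L$-Lipschitz and $\phi(0)=0$. A bounded domain $\Omega$ has Lipschitz character $(\bar r,L,S)$ if $\diam\Omega\le S$ and, for each $\xi\in\partial\Omega$, a rigid motion taking $\xi$ to $0$ makes $\Omega$ agree with such an epigraph in $B_{\bar r}$.

The symbols $\lesssim$, $\approx$ and the constants $c,C$ may depend on $n,s,\lambda,\Lambda$, the Lipschitz character, and the exponents in use. For $\xi\in\partial\Omega$ and $r>0$, the set $B_r(\xi)\cap\Omega^c$ contains a \emph{corkscrew ball}, that is, a ball of radius $cr$ on which $\delta\ge cr$. This and an integration in the charts give, for all $r>0$,
\begin{equation}\label{eq:geometry}
|B_r(y)\setminus\overline\Omega|\gtrsim r^n\quad(y\in\Omega^c),\qquad \sigma_\beta(B_r(\xi))\lesssim\min\{r^{n-\beta},1\}\quad(\xi\in\partial\Omega).
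\end{equation}

\subsection{Harmonic measure and the Green function}

For $x\in\Omega$, let $\omega^x$ be the harmonic measure and $G^x$ the Green function of $\LL$ in $\Omega$. They are the exit distribution and the occupation density of the L\'evy process with generator $-\LL$ started at $x$. We use only the following standard facts: $\omega^x$ is a probability measure on $\Omega^c$; the function $G^x\in L^1(\R^n)$ is nonnegative and vanishes outside $\Omega$; and Green's formula (Dynkin's formula, \cite[Chapter V]{Dyn65}) holds:
\begin{equation}\label{eq:green}
\varphi(x)=\int G^x\,\LL\varphi+\int\varphi\,d\omega^x\qquad\forall\varphi\in C_c^\infty(\R^n).
\end{equation}
In particular, $\LL G^x=-\omega^x\le0$ in $\R^n\setminus\{x\}$.

The next lemma is classical for $(-\Delta)^s$ \cite{IW62,Bog97}. We include the proof to cover all kernels \eqref{eq:K}.

\begin{lem}\label{lem:poisson}
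We have $\|G^x\|_{L^1}\lesssim1$ and $\omega^x(\partial\Omega)=0$, and $\omega^x$ has the density
\begin{equation}\label{eq:poisson}
P^x(y)=\int_\Omega G^x(z)K(y-z)\,dz,\qquad y\notin\overline\Omega.
\end{equation}
\end{lem}

\begin{proof}
Taking $\varphi$ supported outside $\overline\Omega$ in \eqref{eq:green} gives \eqref{eq:poisson}. A corkscrew ball shows that $\int_{\Omega^c}K(y-z)\,dy\gtrsim\delta(z)^{-2s}$ for $z\in\Omega$. Hence $\int G^x\delta^{-2s}\lesssim\int P^x\le1$, which also bounds $\|G^x\|_{L^1}$.

Let $\zeta_\eps\in C_c^\infty(\{\delta<\eps\})$ satisfy $0\le\zeta_\eps\le1$, $\zeta_\eps=1$ on $\partial\Omega$, and $|D^2\zeta_\eps|\lesssim\eps^{-2}$. In $\Omega$ we have $|\LL\zeta_\eps|\lesssim\delta^{-2s}$, and $\LL\zeta_\eps\to0$ pointwise. For small $\eps$, \eqref{eq:green} gives $\omega^x(\partial\Omega)\le-\int G^x\LL\zeta_\eps$, which tends to $0$ by dominated convergence.
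\end{proof}

For $\xi\in\partial\Omega$ and $r>0$, define
\[
T^x(\xi,r):=\int\frac{G^x(z)}{(r+|z-\xi|)^{n+2s}}\,dz.
\]
Since $|y-z|\le r+|z-\xi|$ for $y\in B_r(\xi)$, it follows from \eqref{eq:poisson} and \eqref{eq:geometry} that
\begin{equation}\label{eq:lower}
P^x\ge\lambda\,T^x(\xi,r)\quad\text{in }B_r(\xi)\setminus\overline\Omega,\qquad\qquad\omega^x(B_r(\xi))\gtrsim r^n\,T^x(\xi,r).
\end{equation}

\section{Proof of Dahlberg's theorem}\label{sec:dahlberg}

\subsection{\texorpdfstring{$L^2$}{L2}-estimates in an epigraph}

Fix an $L$-Lipschitz epigraph $H$ and let $d(x):=|x_n-\phi(x')|$, which is comparable to $\dist(x,\partial H)$. For $z\in H$ and $y\notin H$ we have $|y-z|\approx|y'-z'|+d(y)+d(z)$. Integrating first in $y'$ with $\tau=d(y)$ fixed, we obtain, for $0\le a<1$,
\begin{equation}\label{eq:integral}
\int_{H^c}\frac{d(y)^{-a}}{|y-z|^{n+2s}}\,dy\approx\int_0^\infty\frac{\tau^{-a}\,d\tau}{(\tau+d(z))^{1+2s}}\approx d(z)^{-a-2s}\qquad\forall z\in H.
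\end{equation}
The same holds with the two sides of the graph exchanged.

Let $X$ be the space of measurable functions $v$ that vanish a.e.\ outside $H$ and have $\EE(v,v)<\infty$. Keeping only the pairs of points on opposite sides of the graph, and using \eqref{eq:integral} with $a=0$, we get Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_Hv^2d^{-2s}\lesssim\EE(v,v)\qquad\forall v\in X.
\end{equation}
Thus $(X,\EE)$ is a Hilbert space, continuously embedded in $L^2_{\rm loc}(\R^n)$.

Fix $f\in C_c^\infty(B_4)$ with $f\ge0$ and $f=1$ in $B_3$, and let $w$ be the minimizer of $\frac12\EE(v,v)-\int fv$ in $X$. Then $w\ge0$, because $|w|$ is also a minimizer, and
\begin{equation}\label{eq:w}
\EE(w,v)=\int fv\qquad\forall v\in X.
\end{equation}
Taking $v=w$ and using \eqref{eq:hardy} gives $\|w\|_{L^2(B_5)}\lesssim1$.

\begin{lem}\label{lem:translation}
For $0<t\le1$ and $0\le\gamma<1+2s$,
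\[
\int_{\{d<t\}}w^2\lesssim t^{1+2s}\qquad\text{and}\qquad\int_{B_2}w^2d^{-\gamma}\lesssim1.
\]
\end{lem}

\begin{proof}
The function $w_t:=w(\cdot-te_n)$ belongs to $X$, vanishes in $\{d<t\}$, and satisfies $\EE(w_t,w_t)=\EE(w,w)$. By \eqref{eq:hardy} and \eqref{eq:w},
\[
t^{-2s}\int_{\{d<t\}}w^2\lesssim\EE(w-w_t,w-w_t)=2\,\EE(w,w-w_t)=2\int\big(f(x)-f(x+te_n)\big)w(x)\,dx\lesssim t.
\]
The second bound follows by summing the first over $t=2^{-k}$.
\end{proof}

Next we show that $w$ dominates every nonnegative subsolution that vanishes below the graph.

\begin{lem}\label{lem:comparison}
Let $u\in L^1(\R^n)$ be nonnegative, with $\LL u\le0$ in $B_8$ and $u=0$ in $B_8\setminus H$. Set $T:=\int u(z)(1+|z|)^{-n-2s}dz$. Then
\[
u\lesssim T\min\{1,w\}\qquad\text{a.e.\ in }B_2.
\]
\end{lem}

\begin{proof}
Convolve $u$ with mollifiers supported in $B_\eps\cap\{y_n>L|y'|\}$, $\eps<1$. If $x\notin H$ and $y$ lies in this cone, then $x-y\notin H$. So the convolutions satisfy the hypotheses in $B_7$, and they converge to $u$ in $L^1$. We may therefore assume that $u$ is smooth and bounded, with $B_7$ in place of $B_8$.

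\smallskip
\noindent\textbf{Step 1: $u\lesssim T$ in $B_5$.} Let $h(x):=(36-|x|^2)^{-n}$. The quotient $u/h$ vanishes on $\partial B_6$, so it attains its maximum $m$ over $B_6$ at some $x_1\in B_6$. Put $\ell:=6-|x_1|$ and $\rho:=\theta\ell$, with $\theta\in(0,1/2)$ to be chosen. We have $u(x_1)=mh(x_1)\approx m\ell^{-n}$ and $|D^2h|\lesssim\ell^{-n-2}$ in $B_{\ell/2}(x_1)$. Since $mh$ touches $u$ from above at $x_1$,
\[
2u(x_1)-u(x_1+y)-u(x_1-y)\ge-Cm\ell^{-n-2}|y|^2\qquad\text{for }|y|<\rho.
\]
For $|y|\ge\rho$ we have $1+|x_1+y|\le10|y|/\rho$, and so $\int_{|y|\ge\rho}u(x_1+y)K(y)\,dy\lesssim\rho^{-n-2s}T$. Splitting the integral that defines $\LL u(x_1)$ at $|y|=\rho$, we find
\begin{align*}
0\ge\LL u(x_1)&\ge-Cm\ell^{-n-2}\rho^{2-2s}+cm\ell^{-n}\rho^{-2s}-C\rho^{-n-2s}T\\
&=\ell^{-n}\rho^{-2s}\big((c-C\theta^2)m-C\theta^{-n}T\big),
\end{align*}
where $c$ and $C$ do not depend on $\theta$. A small fixed $\theta$ gives $m\lesssim T$. Hence $M:=\sup_{B_5}u\lesssim T$.

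\smallskip
\noindent\textbf{Step 2: $u\lesssim Tw$ in $B_2$.} Take $\eta\in C_c^\infty(B_3)$ and $\chi\in C_c^\infty(B_5)$ with values in $[0,1]$, such that $\eta=1$ in $B_2$ and $\chi=1$ in $B_4$. The function $U:=\chi u-M(1-\eta)$ is nonpositive outside $H\cap B_3$. For $x\in B_3$,
\[
\LL U(x)=\LL u(x)+\int(1-\chi(y))\,u(y)K(x-y)\,dy+M\LL\eta(x)\le CT=:A.
\]
Since $w\ge0$, the function $v:=(U-Aw)_+$ vanishes outside $H\cap B_3$ and belongs to $X$. By \eqref{eq:w},
\[
\EE(v,v)\le\EE(U-Aw,v)=\int_{B_3}(\LL U-A)\,v\le0.
\]
Thus $v=0$, and $u=U\le Aw$ in $B_2$.
\end{proof}

\subsection{The reverse-H\"older inequality}

In this subsection the exponents satisfy
\begin{equation}\label{eq:exponents}
2s-1<\beta\le s,\qquad 2\le p<1+\frac1{2s-\beta}.
\end{equation}
The range for $p$ is nonempty because $0<2s-\beta<1$.

\begin{prop}\label{prop:local}
Let $x\in\Omega$, $\xi\in\partial\Omega$, and $0<8r\le\min\{\bar r,|x-\xi|\}$. Then
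\[
\int_{B_r(\xi)\cap\Omega^c}(P^x)^p\,\delta^{\beta(p-1)}\lesssim r^{n+\beta(p-1)}\,T^x(\xi,r)^p.
\]
\end{prop}

\begin{proof}
After a rigid motion, $\xi=0$ and $r^{-1}\Omega$ agrees with an epigraph $H$ in $B_8$. The function $u(z):=G^x(rz)$ satisfies the hypotheses of Lemma \ref{lem:comparison} for the kernel $K_r$, with $T=r^{2s}T^x(\xi,r)$. For $y\in B_1\setminus\overline H$ we have $\delta(ry)\approx r\,d(y)$ and
\[
P(y):=r^{2s}P^x(ry)=\int u(z)K_r(y-z)\,dz\lesssim T+\int_{B_2\cap H}\frac{u(z)}{|y-z|^{n+2s}}\,dz.
\]
We must show that $\int_{B_1\setminus H}P^pd^{\beta(p-1)}\lesssim T^p$.

By \eqref{eq:integral}, $\int_H|y-z|^{-n-2s}dz\lesssim d(y)^{-2s}$. Also $d\lesssim1$ in $B_1$. H\"older's inequality therefore gives
\[
P(y)^p\,d(y)^{\beta(p-1)}\lesssim d(y)^{-a}\left(T^p+\int_{B_2\cap H}\frac{u(z)^p}{|y-z|^{n+2s}}\,dz\right),\qquad a:=(2s-\beta)(p-1),
\]
and $0<a<1$ by \eqref{eq:exponents}. Since $p\ge2$, Lemma \ref{lem:comparison} gives $u^p\lesssim T^pw^2$ in $B_2$. Integrating in $y$, and using \eqref{eq:integral} and then Lemma \ref{lem:translation} with $\gamma=a+2s$, we conclude that
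\[
\int_{B_1\setminus H}P^pd^{\beta(p-1)}\lesssim T^p+T^p\int_{B_2}w^2d^{-a-2s}\lesssim T^p.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:general}
Let $K$ be even and satisfy \eqref{eq:K}, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $x_0\in\Omega$. If $\beta$ and $p$ satisfy \eqref{eq:exponents}, then every ball $B$ with center on $\partial\Omega$ satisfies
\[
\left(\fint_B\Big(\frac{d\omega^{x_0}}{d\sigma_\beta}\Big)^pd\sigma_\beta\right)^{1/p}\le C\,\frac{\omega^{x_0}(B)}{\sigma_\beta(B)},
\]
with $C$ depending only on $n,s,\lambda,\Lambda,\beta,p$, the Lipschitz character of $\Omega$, and $\delta(x_0)$.
\end{thm}

\begin{proof}
Write $B=B_r(\xi)$ and $k:=d\omega^{x_0}/d\sigma_\beta\approx P^{x_0}(\delta^\beta+\delta^{n+2s})$. The claim is that
\begin{equation}\label{eq:goal}
\sigma_\beta(B)^{p-1}\int_Bk^p\,d\sigma_\beta\lesssim\omega^{x_0}(B)^p.
\end{equation}
Let $r_0:=\frac18\min\{\bar r,\delta(x_0)\}$. If $r\le r_0$, then $k^pd\sigma_\beta\approx(P^{x_0})^p\delta^{\beta(p-1)}dy$ in $B\cap\Omega^c$. By \eqref{eq:geometry} and Proposition \ref{prop:local}, the left side of \eqref{eq:goal} is at most $C\big(r^nT^{x_0}(\xi,r)\big)^p$. Now \eqref{eq:lower} gives \eqref{eq:goal}.

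Let $r>r_0$, and allow constants to depend on $r_0$. With $m:=\|G^{x_0}\|_{L^1}$, we have $T^{x_0}(\xi',r_0)\approx m$ for all $\xi'\in\partial\Omega$. The set $\{\delta<r_0/2\}$ is covered by at most $C$ balls of radius $r_0$ centered on $\partial\Omega$. On each of them, $\int k^pd\sigma_\beta\lesssim m^p$ by Proposition \ref{prop:local}. On the rest of $\Omega^c$, \eqref{eq:poisson} gives $P^{x_0}\le\Lambda m\delta^{-n-2s}$, so $k\lesssim m$. Since $\sigma_\beta(\Omega^c)\lesssim1$, the left side of \eqref{eq:goal} is at most $Cm^p$. Finally, $\omega^{x_0}(B)\ge\omega^{x_0}(B_{r_0}(\xi))\gtrsim m$ by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K=c_{n,s}|y|^{-n-2s}$ and $\beta=s$ in Theorem \ref{thm:general}.
\end{proof}

\section{The Dirichlet problem}\label{sec:dirichlet}

In this section $\LL=(-\Delta)^s$ and $\sigma:=\sigma_s$. Given $q>1+s$, fix $b$ with $1+s<b<\min\{q,2\}$. Its conjugate exponent $p$ lies in $(2,1+1/s)$. Theorem \ref{thm:main} gives $d\omega^x/d\sigma\in L^p(\sigma)$ for each $x\in\Omega$, so $u(x)=\int g\,d\omega^x$ is defined for all $g\in L^q(\sigma)\subset L^b(\sigma)$.

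\subsection{Non-tangential maximal functions}

Let $\mathcal Mh(y):=\sup_{R>0}\fint_{B_R(y)}|h|\,d\sigma$. As for any Radon measure on $\R^n$, this centered maximal operator is bounded on $L^t(\sigma)$ for $1<t<\infty$, with norm depending only on $n$ and $t$ \cite[Theorem 2.19]{Mat95}.

\begin{lem}\label{lem:maximal}
If $g\in L^b(\sigma)$ and $u(x)=\int g\,d\omega^x$, then $u^*\lesssim(\mathcal M|g|^b)^{1/b}$ in $\Omega^c$.
\end{lem}

\begin{proof}
Fix $y_0\in\Omega^c$ and $x\in\Gamma(y_0)$, and let $N:=(\mathcal M|g|^b(y_0))^{1/b}$. By Lemma \ref{lem:poisson}, $P^x\lesssim\delta^{-n-2s}$. Hence $\int_{\{\delta>S\}}|g|\,d\omega^x\lesssim\|g\|_{L^1(\sigma)}\lesssim N$.

For $y\in\Omega^c$ with $\delta(y)\le S$, put $r=r_y:=\frac1{48}\min\{1,\bar r/S\}\,|x-y|$ and $D:=B_r(y)\setminus\overline\Omega$. We claim that
\[
\int_D(P^x)^p\delta^{s(p-1)}\lesssim r^{n+s(p-1)}\big(\inf_DP^x\big)^p.
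\]
If $\delta(y)<2r$, then $D\subset B_{3r}(\xi)$ for a nearest boundary point $\xi$, and $24r\le\min\{\bar r,|x-\xi|\}$. The claim then follows from Proposition \ref{prop:local} and \eqref{eq:lower}. If $\delta(y)\ge2r$, then \eqref{eq:poisson} gives $\sup_DP^x\lesssim\inf_DP^x$. Since $\delta\lesssim r$ in $D$, the claim holds in this case too.

From $|x-y_0|\le2\delta(x)\le2|x-y|$ we get $D\subset B_{4|x-y|}(y_0)$ and $\delta(y_0)\lesssim r$. Thus $\int_D|g|^b\delta^{-s}\lesssim r^{n-s}N^b$ by \eqref{eq:geometry}. H\"older's inequality and \eqref{eq:geometry} now yield
\[
\int_{B_r(y)}|g|\,d\omega^x\lesssim Nr^n\inf_DP^x\lesssim N\,\omega^x(B_{r/5}(y)).
\]
By Vitali's lemma, $\Omega^c\cap\{\delta\le S\}$ is covered by countably many balls $B_{r_y}(y)$ such that the balls $B_{r_y/5}(y)$ are disjoint. Summing over them and using $\omega^x(\R^n)=1$, we obtain $|u(x)|\lesssim N$.
\end{proof}

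Conversely, the non-tangential maximal function of any $v:\Omega\to\R$ controls $v$:
\begin{equation}\label{eq:interior}
\int_\Omega|v|^b\delta^{-s}\lesssim\int(v^*)^b\,d\sigma.
\end{equation}
Indeed, let $x\in\Omega$, let $\xi$ be a nearest boundary point, and take a corkscrew ball in $B_{\delta(x)}(\xi)\cap\Omega^c$. Its points $y$ satisfy $x\in\Gamma(y)$ and $\delta(y)\approx\delta(x)$. Averaging over it gives
\[
|v(x)|^b\delta(x)^{-s}\lesssim\int_{\{y:\,|x-y|\le C\delta(y)\}}v^*(y)^b\,\delta(y)^{-n}\,d\sigma(y),
\]
and \eqref{eq:interior} follows by integrating in $x$.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
The estimate for $u^*$ follows from Lemma \ref{lem:maximal} and the boundedness of $\mathcal M$ on $L^{q/b}(\sigma)$. Together with \eqref{eq:interior}, it shows that $g\mapsto u$ is continuous from $L^q(\sigma)$ to $L^1(\R^n,(1+|x|)^{-n-2s}dx)$. For bounded continuous $g$, the function $u$ solves \eqref{eq:dirichlet} by the definition of $\omega^x$. By density, it does so for all $g\in L^q(\sigma)$.

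Let $v$ be the difference of two solutions in the stated class. Then $v=0$ outside $\Omega$, $\LL v=0$ in $\Omega$, and $\int|v|^b\delta^{-s}<\infty$ by \eqref{eq:interior}. Let $\rho_\eps$ be a standard mollifier supported in $B_\eps$. Put $v_\eps:=v*\rho_\eps\in C_c^\infty(\R^n)$ and $\Omega_\eps:=\Omega\cap\{\delta\le\eps\}$. Fix $x\in\Omega$; constants may now depend on $x$ and $v$. Since $\LL v_\eps=0$ in $\Omega\setminus\Omega_\eps$, \eqref{eq:green} reads
\[
v_\eps(x)=\int_{\Omega_\eps}G^x\,\LL v_\eps+\int v_\eps\,d\omega^x=:I_\eps+II_\eps.
\]

We have $\LL v_\eps=v*\LL\rho_\eps$ and $|\LL\rho_\eps(y)|\lesssim(\eps+|y|)^{-n-2s}$. For $z\in\Omega$,
\[
\int_{\Omega_\eps}(\eps+|y-z|)^{-n-2s}\,dy\lesssim\max\{\eps,\delta(z)\}^{-2s}\le\eps^{-s}\delta(z)^{-s}.
\]
H\"older's inequality and Fubini's theorem therefore give
\[
\int_{\Omega_\eps}|\LL v_\eps|^b\lesssim\eps^{-2s(b-1)}\,\eps^{-s}\int|v|^b\delta^{-s}\lesssim\eps^{s-2sb}.
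\]
Lemmas \ref{lem:translation} and \ref{lem:comparison}, applied to $G^x$ in finitely many boundary balls, give $\int_{\Omega_\eps}(G^x)^p\lesssim\eps^{1+2s}$ for small $\eps$. Hence
\[
|I_\eps|\lesssim\eps^{(1+2s)/p+s/b-2s}=\eps^{1-(1+s)/b}\to0.
\]

For $z\in\Omega$, the integral $\int\rho_\eps(y-z)\,d\sigma(y)$ vanishes unless $z\in\Omega_\eps$. In that case it is at most $C\eps^{-s}\le C\delta(z)^{-s}$, by \eqref{eq:geometry}. Since $d\omega^x/d\sigma\in L^p(\sigma)$,
\[
|II_\eps|^b\lesssim\int|v_\eps|^b\,d\sigma\lesssim\int_{\Omega_\eps}|v|^b\delta^{-s}\to0.
\]
Thus $v_\eps(x)\to0$ for every $x\in\Omega$, and $v=0$ a.e.
\end{proof}

\appendix
\section{Appendix: the limit \texorpdfstring{$s\to1^-$}{s to 1}}

At the tip of a narrow sector, and at scales that are small in terms of $1-s$, a fixed proportion of the harmonic measure of a ball lies far from the boundary. The weight $\sigma_s$ gives that region a proportion of order $1-s$ only. This forces the reverse-H\"older constant to grow.

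\begin{prop}\label{prop:sector}
Let $\Omega=\{z\in\mathbb C:0<|z|<1,\ |\arg z|<\pi/16\}\subset\R^2$ and $x_0=1/2$. Let $C_s$ be the best constant in \eqref{eq:RH} for $p=2$. There is an absolute constant $c>0$ such that $C_s\ge c(1-s)^{-1/2}$ for all $s\in[1/2,1)$.
\end{prop}

\begin{proof}
In this proof all implicit constants are absolute. Recall that $c_{2,s}\approx1-s$ for $s\in[1/2,1)$.

The function $\operatorname{Re}(1+z)^{-4}$ is positive and harmonic where $|\arg(1+z)|<\pi/8$. Multiply it by cutoffs in $\arg(1+z)$ and $|1+z|$. This gives a smooth $\varphi$ with $0\le\varphi\lesssim(1+|z|)^{-4}$ and a number $\kappa\in(0,1)$ with two properties: $\varphi\gtrsim1$ in $B_\kappa$, and $\varphi$ is harmonic in $B_\kappa(z)$ whenever $|\arg z|<\pi/16$. For such $z$, the mean value property cancels the part $|y|<\kappa$ of the integral defining $(-\Delta)^s\varphi(z)$. Therefore
\[
-(-\Delta)^s\varphi(z)\le c_{2,s}\int_{|y|\ge\kappa}\frac{\varphi(z+y)}{|y|^{2+2s}}\,dy\lesssim\frac{1-s}{(1+|z|)^{2+2s}}.
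\]

Let $0<r<1$, $B:=B_{\kappa r}(0)$, and $T_r:=T^{x_0}(0,r)$. By truncation, \eqref{eq:green} applies to $\varphi(\cdot/r)$, and it gives
\[
\omega^{x_0}(B)\lesssim\int\varphi(\cdot/r)\,d\omega^{x_0}\lesssim r^4+(1-s)\,r^2\,T_r.
\]
Since $T_r\ge T^{x_0}(0,1)>0$, we can choose $r$, depending on $s$, so that $r^2\le(1-s)T_r$.

Let $E:=B\cap\{\operatorname{Re}z<-\kappa r/2\}$. By the first inequality in \eqref{eq:lower}, with $\lambda=c_{2,s}$,
\[
\omega^{x_0}(E)\gtrsim(1-s)\,r^2\,T_r\gtrsim\omega^{x_0}(B).
\]
We have $\sigma_s(E)\lesssim(1-s)r^{2-s}$, because $\delta\ge\kappa r/2$ in $E$. Integrating $(1-s)\delta^{-s}$ next to one side of the sector gives $\sigma_s(B)\gtrsim r^{2-s}$. The Cauchy--Schwarz inequality and \eqref{eq:RH} now give
\[
1\lesssim\frac{\omega^{x_0}(E)}{\omega^{x_0}(B)}\le C_s\left(\frac{\sigma_s(E)}{\sigma_s(B)}\right)^{1/2}\lesssim C_s(1-s)^{1/2}.\qedhere
\]
\end{proof}

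\end{document}
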